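\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,lmodern}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\meq}{\mu_{\mathrm{eq}}}
\title[Riesz equilibrium in an arbitrary quadratic field]{On the Riesz equilibrium problem in an arbitrary quadratic field:\\ ellipsoids, spheres, and products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equilibrium measure; Riesz kernel; Quadratic external field; Ellipsoid; Loss of dimension; Frostman conditions}
\subjclass[2020]{31B10; 31B15; 33C55}

\begin{document}

\begin{abstract}
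Chafaï, Saff, and Womersley showed that the Riesz equilibrium measure on $\R^d$ with $s=d-3$ in an isotropic quadratic field is a radial arcsine distribution. We consider all positive definite quadratic fields, all dimensions, and the whole range $-2<s<d$. We determine exactly when the equilibrium measure is an affine image of a radial measure, and we compute it in all these cases. The answer is governed by explicit linear inequalities between the eigenvalues of the field, which describe successive collapses onto coordinate subspaces. For almost every other field the support is not an ellipsoid. In particular, the support is an ellipsoid for every quadratic field if and only if $s\geq d-4$. We also find a phase in which the equilibrium measure is uniform on a product of two spheres, so that its support can be disconnected. The proofs use a Dirichlet type formula for Riesz potentials of ellipsoids, a Poisson formula, convexity in the squared coordinates, and a commutation relation with the spherical Laplacian.
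\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction and main results}

The main theorem of \cite{CSW1} identifies the equilibrium measure for the Riesz parameter $s=d-3$ and the field $\gamma|x|^2$. In this note both the parameter and the positive definite quadratic form are arbitrary. Theorem~\ref{th:main} lists all the cases in which the equilibrium measure is an affine image of a radial measure, and gives the measure. Theorems~\ref{th:generic} and~\ref{th:torus} concern the remaining fields, which exist precisely when $s<d-4$.

Throughout, $d\geq1$ and $-2<s<d$. The kernel and the field are
\[
K_s(x):=\begin{cases}\dfrac{1}{s|x|^s}&\text{if }s\neq0,\\[1ex]-\log|x|&\text{if }s=0,\end{cases}
\qquad
V(x):=\frac12\sum_{i=1}^d\gamma_ix_i^2,\quad 0<\gamma_1\leq\cdots\leq\gamma_d .
\]
Up to an isometry and an additive constant, every quadratic polynomial tending to $+\infty$ has this form. Among probability measures on $\R^d$, the energy
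\[
\mathrm{I}(\mu):=\iint\bigl(K_s(x-y)+V(x)+V(y)\bigr)\mu(\dd x)\mu(\dd y)
\]
has a unique minimizer $\meq$, and its support is compact. We write $U^\mu:=K_s*\mu$. For $j\leq d$ we identify $\R^j$ with the span of the first $j$ coordinate vectors, and $\sigma_j$ is the uniform probability measure on its unit sphere $\Sp^{j-1}$. For an integer $1\leq j\leq s+4$, define a probability measure on $\R^j$ by
\[
\beta_j(\dd x):=\frac{\Gamma(\frac{s+4}{2})}{\pi^{\frac j2}\Gamma(\frac{s+4-j}{2})}
(1-|x|^2)^{\frac{s+2-j}{2}}\mathbf 1_{|x|<1}\,\dd x\quad\text{if }j<s+4,
\qquad \beta_j:=\sigma_j\quad\text{if }j=s+4 .
\]
The isotropic problem is completely solved.

\begin{theorem}[Isotropic fields, known]\label{th:iso}
Suppose that $\gamma_1=\cdots=\gamma_d$. Then $\meq$ is a dilation of $\beta_d$ if $s\geq d-4$, and a dilation of $\sigma_d$ if $s\leq d-4$.
\end{theorem}

The cases $s=d-3$ and $s=d-4$ are in \cite{CSW1,CSW2}. For the other values see \cite{CV,CS,Fr,FM,HGBS,CMSVW}. Our proofs do not use this theorem.

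For anisotropic fields, two earlier works are closest to ours. A linear change of variables moves the anisotropy from the field to the kernel. The theorem of Frank, Mateu, Mora, Rondi, Scardia, and Verdera \cite{FMMRSV} on kernels with positive Fourier transform then shows that $\meq$ is an invertible linear image of $\beta_d$ when $s\in[d-3,d)\cap(0,5]$. It extends results of \cite{CS3,MMRSV}, where loss of dimension is also found for kernels whose Fourier transform degenerates. In the physics literature, Aharony and Hartnoll \cite{AH} studied the case $s=0$, which describes commuting Gaussian matrices with unequal masses, by a stability analysis and a formal expansion.

Our results are stated in terms of the following integer. Let $k$ be the smallest $j\in\{1,\ldots,d-1\}$ such that
\begin{equation}\label{eq:k}
(j-s-2)\,\gamma_{j+1}\geq\gamma_1+\cdots+\gamma_j ,
\end{equation}
and let $k:=d$ if there is no such $j$. Thus $k>s$ always, and $k>s+2$ if $k<d$. We call a probability measure \emph{elliptical} if it is an affine image of an $O(n)$-invariant probability measure on some $\R^n$. An \emph{ellipsoid} is the image of the closed unit ball, or of the unit sphere, of some $\R^j$ under an injective affine map. Finally, for $u<j-1$ and $m>s+4$ we set
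\begin{equation}\label{eq:W}
W_{u,j}:=\int\frac{\sigma_j(\dd y)}{|e_1-y|^{u}}
=\frac{2^{j-2-u}\Gamma(\frac j2)\Gamma(\frac{j-1-u}{2})}{\sqrt\pi\,\Gamma(j-1-\frac u2)},
\qquad
\kappa_m:=\frac{2W_{s+2,m}}{W_{s,m}}=1+\frac{s+2}{2(m-s-3)} .
\end{equation}

\begin{theorem}[Main result]\label{th:main}
Let $d\geq1$ and $-2<s<d$, and let $m$ be the multiplicity of $\gamma_1$.
\begin{enumerate}
\item[(i)] The support of $\meq$ is contained in $\R^k$.
\item[(ii)] If $k\leq s+4$, then $\meq$ is the image of $\beta_k$ under $x\mapsto(a_1x_1,\ldots,a_kx_k,0,\ldots,0)$, where $(a_1,\ldots,a_k)$ is the unique solution in $(0,\infty)^k$ of
\begin{equation}\label{eq:axes}
\gamma_i=\frac{s+2}{2}\int_0^\infty\frac{t^{\frac{k-s}{2}-1}\,\dd t}{(a_i^2+t)\sqrt{(a_1^2+t)\cdots(a_k^2+t)}},\qquad 1\leq i\leq k .
\end{equation}
\item[(iii)] If $m>s+4$, and either $m=d$ or $\gamma_{m+1}\geq\kappa_m\gamma_1$, then $\meq$ is the uniform measure on the centered sphere of $\R^m$ with radius
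\[
R=\Bigl(\frac{W_{s,m}}{2\gamma_1}\Bigr)^{\frac1{s+2}} .
\]
\item[(iv)] If neither (ii) nor (iii) applies, then $\meq$ is not elliptical, and the affine hull of its support has dimension larger than $s+4$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{se:main}. Since $k\leq d$, part (ii) covers every quadratic field when $s\geq d-4$. When $s<d-4$, it still covers a set of fields with nonempty interior.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
Field & Equilibrium measure\\\hline
$\gamma_4\geq\gamma_1+\gamma_2+\gamma_3$ & arcsine law on a solid ellipsoid of $\R^3$\\
$\gamma_4<\gamma_1+\gamma_2+\gamma_3$ and $2\gamma_5\geq\gamma_1+\cdots+\gamma_4$ & linear image of $\sigma_4$, spanning $\R^4$\\
$\gamma_1=\cdots=\gamma_m$, $m\geq5$, and $\gamma_{m+1}\geq\frac{m-2}{m-3}\gamma_1$ & dilation of $\sigma_m$\\
all other fields & not elliptical
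\end{tabular}
\medskip
\caption{Theorem~\ref{th:main} for the logarithmic kernel and $d\geq3$, with $\gamma_i:=+\infty$ for $i>d$.}\label{tb:log}
\end{table}

The ratio $\frac{m-2}{m-3}$ in Table~\ref{tb:log} is the instability threshold of the sphere found in \cite[Eq.~(11)]{AH}. Part (iii) shows that the sphere is the global minimizer all the way to this threshold. It is asked at the end of \cite{AH} whether transitions also occur when $m<4$. The first two rows show that they do, and locate them.

Part (iv) leaves open the possibility that the support is an ellipsoid carrying some other density. This almost never happens.

\begin{theorem}[Generic fields]\label{th:generic}
For Lebesgue almost every $(\gamma_1,\ldots,\gamma_d)$, the support of $\meq$ is an ellipsoid if and only if $k\leq s+4$.
\end{theorem}

The next result identifies the phase that follows the sphere of part (iii).

\begin{theorem}[Products of spheres]\label{th:torus}
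Let $s+4<m<d$. There is $\delta=\delta(s,m,d)>0$ such that, if
\[
\gamma_1=\cdots=\gamma_m,\qquad\gamma_{m+1}=\cdots=\gamma_d=\kappa\gamma_1,\qquad\kappa_m-\delta<\kappa<\kappa_m,
\]
then $\meq$ is the product of the uniform measures on a centered sphere of $\R^m$ and on a centered sphere of $\R^{d-m}$, both with positive radius.
\end{theorem}

These two theorems are proved in Sections~\ref{se:generic} and~\ref{se:torus}. In Theorem~\ref{th:torus} the support spans $\R^d$ but has codimension two. If $m=d-1$, it consists of two disjoint parallel spheres. For $s=0$ and $m\geq6$, the expansion in \cite[Sec.~3.2]{AH} shows concentration of the last $d-m$ coordinates at one radius to leading order, and it is suggested there that the support has the topology of $\Sp^{d-1}$. By Theorem~\ref{th:torus}, the concentration is exact near the threshold, and the topology is that of $\Sp^{m-1}\times\Sp^{d-m-1}$.

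\begin{corollary}[Two critical parameters]\label{co:critical}
The support of $\meq$ is an ellipsoid for every $V$ if and only if $s\geq d-4$. It is a solid $d$-dimensional ellipsoid for every $V$ if and only if $s\geq d-3$.
\end{corollary}

Thus the parameter $s=d-3$ of \cite{CSW1} is the last one for which no quadratic field causes a loss of dimension. For this parameter our formulas read as follows.

\begin{corollary}[Ellipsoidal arcsine law and integral identity]\label{co:arcsine}
Let $d\geq2$ and $s=d-3$. Then, with $a_1,\ldots,a_d$ given by \eqref{eq:axes} for $k=d$,
\[
\meq(\dd x)=\frac{\Gamma(\frac{d+1}{2})}{\pi^{\frac{d+1}{2}}a_1\cdots a_d}
\frac{\mathbf 1_{\sum x_i^2/a_i^2<1}}{\sqrt{1-\sum x_i^2/a_i^2}}\,\dd x .
\]
Moreover, for every $A=\operatorname{diag}(a_1,\ldots,a_d)$ with positive entries and every $x\in\R^d$,
\[
\int_{|y|<1}\frac{K_{d-3}(Ay)-K_{d-3}(x-Ay)}{\sqrt{1-|y|^2}}\,\dd y
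=\frac{\pi^{\frac{d+1}{2}}}{2\Gamma(\frac{d-1}{2})}\int_0^\infty
\min\Bigl(1,\sum_{i=1}^d\frac{x_i^2}{a_i^2+t}\Bigr)\frac{\sqrt t\,\dd t}{\prod_{i=1}^d\sqrt{a_i^2+t}} .
\]
\end{corollary}

Both corollaries are proved in Section~\ref{se:cor}. When all $\gamma_i$ are equal, \eqref{eq:axes} is a beta integral and gives $a_i^{d-1}=\sqrt\pi\,\Gamma(\frac{d+1}{2})/(2\gamma_1\Gamma(\frac{d+2}{2}))$. This recovers \cite[Th.~1.4]{CSW1}, whose normalization corresponds to $\gamma_1=2\gamma/|s|$ if $s\neq0$ and to $\gamma_1=2\gamma$ if $s=0$.

Two questions remain open. We do not know whether the null set in Theorem~\ref{th:generic} contains fields other than those of Theorem~\ref{th:main}(iii). Also, in case (iv) we determine $\meq$ only in the range of Theorem~\ref{th:torus}.

\section{Proofs}

Standard facts are collected in Appendix~\ref{ap:tools}, and the formulas for potentials are proved in Appendix~\ref{ap:key}. We write
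\[
p:=\frac s2>-1,\qquad K_s(x)=f(|x|^2),\qquad f'(u)=-\frac12u^{-p-1},\qquad f''(u)=\frac{p+1}{2}u^{-p-2}.
\]
Multiplying all $\gamma_i$ by $\lambda^{-s-2}$ dilates $\meq$ by the factor $\lambda$.

\subsection{Proof of Theorem \ref{th:main}}\label{se:main}

\subsubsection{Collapse onto a subspace}
We prove (i). We may assume that $k<d$, so that $k>s+2$. Let $\mu$ be the equilibrium measure of the problem restricted to $\R^k$, and let $c$ be its constant in the Frostman conditions \eqref{eq:frostman}. Let $\zeta$ be the random vector of Lemma~\ref{le:poisson}. For $(x,z)\in\R^k\times\R^{d-k}$, that lemma and \eqref{eq:k} give
\[
c\leq\E\,(U^\mu+V)(x+|z|\zeta,0)
=U^\mu(x,z)+V(x,0)+\frac{\gamma_1+\cdots+\gamma_k}{k-s-2}\frac{|z|^2}{2}
\leq(U^\mu+V)(x,z).
\]
Hence $\mu$ satisfies \eqref{eq:frostman} on $\R^d$, and $\mu=\meq$.

\subsubsection{Computation of the semi-axes}
For $b\in[0,\infty)^n$ and $1\leq i\leq n$, put
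\begin{equation}\label{eq:omega}
\omega_b(t):=t^{-p-1}\prod_{l=1}^n\Bigl(1+\frac{b_l}{t}\Bigr)^{-\frac12},\qquad
g_i(b):=(p+1)\int_0^\infty\frac{\omega_b(t)}{b_i+t}\,\dd t ,
\end{equation}
and let $g_0(b):=(p+1)\int_0^\infty\omega_b(t)t^{-1}\dd t$. The system \eqref{eq:axes} reads $g_i(b)=\gamma_i$, with $n=k$ and $b_i=a_i^2$.

If $b$ has exactly $j$ positive entries, then $\omega_b(t)$ is of order $t^{\frac{j-s}{2}-1}$ at $0$. So $g_0(b)$ is finite if and only if $j>s+2$. In that case $\omega_b$ vanishes at $0$ and at $\infty$. Integrating
$2\omega_b'=\omega_b\cdot\bigl(\frac{j-s-2}{t}-\sum_{b_i>0}\frac1{b_i+t}\bigr)$ over $(0,\infty)$, we obtain
\begin{equation}\label{eq:trace}
(j-s-2)\,g_0(b)=\sum_{b_i>0}g_i(b).
\end{equation}

\begin{lemma}[Semi-axes]\label{le:axes}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\leq d$, and let $b\in[0,\infty)^n$ have exactly $j<n$ positive entries. If $g_i(b)\leq\gamma_i$ for $1\leq i\leq n$, with equality whenever $b_i>0$, then $j\geq k$.
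\item[(b)] The system \eqref{eq:axes} has a unique solution in $(0,\infty)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $b_l=0$ then $g_0(b)=g_l(b)\leq\gamma_l$, so $j>s+2$. If $b_i>0$ then $\gamma_i=g_i(b)<g_0(b)$. Thus the positive entries are the first $j$, and \eqref{eq:trace} shows that $j$ satisfies \eqref{eq:k}.

(b) As in \cite{MMRSV}, we obtain the ellipsoid from an auxiliary minimization. With $\mathbf 1=(1,\ldots,1)$, let
\[
J(b):=\sum_{i=1}^k\gamma_ib_i+2(p+1)\int_0^\infty(\omega_b-\omega_{\mathbf 1})\,\dd t,\qquad b\in[0,\infty)^k .
\]
The integrand is $O(t^{-p-2})$ at infinity, locally uniformly in $b$, and $\omega_{\mathbf 1}$ is integrable at $0$ since $k>s$. So $J$ takes values in $(-\infty,+\infty]$, is finite on $(0,\infty)^k$, and is lower semicontinuous by Fatou's lemma. It is strictly convex where finite, because $b\mapsto\log\omega_b(t)$ is strictly convex.

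For $\lambda=\max_ib_i$ we have $\omega_b\geq\omega_{\lambda\mathbf 1}$. The derivative of $\lambda\mapsto\int(\omega_{\lambda\mathbf 1}-\omega_{\mathbf 1})\dd t$ is a constant times $\lambda^{-p-1}$, which tends to $0$ at infinity. Hence $J(b)\to\infty$ as $|b|\to\infty$, and $J$ has a minimizer $b$.

If $b_i>0$, then $0=\partial_iJ(b)=\gamma_i-g_i(b)$. If $b_i=0$, the right derivative equals $\gamma_i-g_i(b)\in[-\infty,\infty)$ by monotone convergence, and it must be nonnegative. By (a) with $n=k$, no entry of $b$ vanishes, so \eqref{eq:axes} holds. Any positive solution gives a critical point of $J$, so it is unique.
\end{proof}

\subsubsection{Euler\,--\,Lagrange conditions for the ellipsoid}
We prove (ii). Let $\mu$ be the measure in the statement and let $b=(a_1^2,\ldots,a_k^2,0,\ldots,0)\in\R^d$. Put $Q_x(t):=\sum_{i\leq d}x_i^2/(b_i+t)$. If $k<d$, then $g_0(b)\leq\gamma_{k+1}$ by \eqref{eq:trace} and \eqref{eq:k}. By \eqref{eq:axes},
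\[
V(x)=\frac{p+1}{2}\int_0^\infty Q_x\,\omega_b\,\dd t+\frac12\sum_{i>k}(\gamma_i-g_0(b))x_i^2 .
\]
Lemma~\ref{le:dirichlet} therefore gives, for all $x\in\R^d$,
\begin{equation}\label{eq:slack}
U^\mu(x)+V(x)-U^\mu(0)=\frac{p+1}{2}\int_0^\infty(Q_x-1)_+\,\omega_b\,\dd t+\frac12\sum_{i>k}(\gamma_i-g_0(b))x_i^2 .
\end{equation}
The right side is nonnegative. It vanishes if $x\in\R^k$ and $\sum_{i\leq k}x_i^2/a_i^2\leq1$. Thus $\mu=\meq$ by \eqref{eq:frostman}.

\subsubsection{Euler\,--\,Lagrange conditions for the sphere}
Part (iii) is contained in the next lemma. Its proof does not use the ordering of the $\gamma_i$.

\begin{lemma}[Spheres]\label{le:sphere}
Let $s+4<m\leq d$. The uniform measure on the centered sphere of radius $R$ in $\R^m$ equals $\meq$ if and only if
\[
\gamma_1=\cdots=\gamma_m=\tfrac12W_{s,m}R^{-s-2}\qquad\text{and}\qquad\gamma_l\geq\kappa_m\gamma_1\quad\text{for all }l>m.
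\]
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Write $x=(x',x'')\in\R^m\times\R^{d-m}$. By Lemma~\ref{le:convex}, $U^{\sigma_m}(x)=F(|x'|^2,|x''|^2)$, where $F$ is $\mathcal C^1$ and strictly convex, and $\nabla F(1,0)=-\frac14W_{s,m}\,(1,\kappa_m)$.

Under the stated conditions $V(x)\geq\frac14W_{s,m}(|x'|^2+\kappa_m|x''|^2)$. Since $F$ lies above its tangent plane at $(1,0)$, the function $U^{\sigma_m}+V$ attains its minimum exactly on $\Sp^{m-1}$. So \eqref{eq:frostman} holds.

Conversely, assume \eqref{eq:frostman}. The radial derivative of $U^{\sigma_m}+V$ vanishes at $e_i$ for $i\leq m$, which gives $\gamma_i=\frac12W_{s,m}$. Evaluating at $e_1+\varepsilon e_l$ for $l>m$ and letting $\varepsilon\to0$ gives $\gamma_l\geq\kappa_m\gamma_1$.
\end{proof}

\subsubsection{Completion of the proof}

\begin{lemma}[Span of the support]\label{le:span}
The affine hull of the support of $\meq$ is a coordinate subspace. If its dimension $j$ is at most $s+4$, then $k\leq s+4$.
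\end{lemma}

\begin{proof}
By uniqueness, $\meq$ is invariant under all sign changes of the coordinates. The hull is therefore $\operatorname{span}\{e_i:i\in P\}$ for some set $P$ of $j$ indices. We have $j\geq1$, since $\delta_0$ has infinite energy if $s\geq0$ and violates \eqref{eq:frostman} near $0$ if $s<0$. We also have $j>s$, since $\meq$ has finite energy.

The measure $\meq$ solves the problem restricted to its hull. By (i), the integer defined by \eqref{eq:k} for this restricted problem is $j$. Suppose that $j\leq s+4$. By (ii) in the hull, $\meq$ is the measure of Lemma~\ref{le:dirichlet}, up to the order of the coordinates, for some $b$ whose positive entries are indexed by $P$. Moreover $g_i(b)=\gamma_i$ for $i\in P$, and the Frostman constant is $U^{\meq}(0)$ by \eqref{eq:slack}. For $l\notin P$, apply \eqref{eq:frostman} and Lemma~\ref{le:dirichlet} at $x=\varepsilon e_l$:
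\[
\gamma_l\geq(p+1)\int_0^\infty\min(\varepsilon^{-2},t^{-1})\,\omega_b(t)\,\dd t\ \underset{\varepsilon\to0}{\longrightarrow}\ g_l(b).
\]
If $j<d$, Lemma~\ref{le:axes}(a) gives $k\leq j$. If $j=d$, this is trivial.
\end{proof}

We now prove (iv). Assume $k>s+4$. By Lemma~\ref{le:span}, the hull has dimension $j>s+4$. Suppose that $\meq$ is elliptical. We must show that (iii) applies. Relabel the coordinates so that the hull is $\R^j$.

The center of symmetry of $\meq$ is $0$, and orthogonal projections of radial measures are radial. By polar decomposition, $\meq$ is thus the image of a radial measure $\nu$ on $\R^j$ under a symmetric positive definite matrix $A$.

The difference of two independent radial random vectors is radial. Hence, for every compactly supported radial probability measure $\nu'$ on $\R^j$, the energy of the image of $\nu'$ under $A$ is
\[
c_1\iint K_s(x-y)\nu'(\dd x)\nu'(\dd y)+c_2\int|x|^2\nu'(\dd x)+c_3 ,
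\]
where $c_1=\int|A\theta|^{-s}\sigma_j(\dd\theta)>0$, $c_2>0$, and $c_3$ do not depend on $\nu'$. This is an isotropic energy, and $\nu$ minimizes it among such measures. By Lemma~\ref{le:sphere} in dimension $j$, the measure $\nu$ is uniform on a sphere. After rescaling $A$ we have $\nu=\sigma_j$.

By \eqref{eq:frostman}, $\xi\mapsto\int K_s(A(\xi-\eta))\sigma_j(\dd\eta)$ is a polynomial of degree at most $2$ on $\Sp^{j-1}$. In \eqref{eq:S1}, the average $\E_\xi$ multiplies spherical harmonics of degree $4$ by a nonzero number, by \eqref{eq:FH} and \eqref{eq:moments}. So $\theta\mapsto f(|A\theta|^2)$ is orthogonal to all these harmonics.

Suppose that $A$ has two distinct eigenvalues $\alpha_1,\alpha_2$. Use coordinates in an orthonormal eigenbasis, and write $\theta_1+\mathrm i\theta_2=r\mathrm e^{\mathrm i\psi/2}$. Consider the harmonic $\Re(\theta_1+\mathrm i\theta_2)^4=r^4\cos2\psi$. When the other coordinates are fixed, $|A\theta|^2=u+w\cos\psi$, with $u$ independent of $\psi$ and $w=r^2(\alpha_1^2-\alpha_2^2)/2$. Two integrations by parts give, for $r>0$,
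\[
\int_0^{2\pi}f(u+w\cos\psi)\cos2\psi\,\dd\psi=\frac{w^2}{3}\int_0^{2\pi}f''(u+w\cos\psi)\sin^4\psi\,\dd\psi>0 .
\]
This contradicts the orthogonality. Hence $A$ is scalar, and $\meq$ is uniform on a sphere. By Lemma~\ref{le:sphere}, the $j$ coefficients $\gamma_i$ of the hull are equal, and all the others are larger by a factor at least $\kappa_j>1$. So $j=m$ and (iii) applies.\qed

\subsection{Proof of Theorem \ref{th:generic}}\label{se:generic}

The idea is that an ellipsoidal support determines the density, and then the field, analytically. The Frostman conditions become an analytic constraint on the semi-axes, and we show that this constraint is not trivial.

\subsubsection{Reduction to a hypersurface}
If $k\leq s+4$, the support is an ellipsoid by Theorem~\ref{th:main}(ii). Suppose that $k>s+4$ and that the support is an ellipsoid. By Lemma~\ref{le:span}, it spans a coordinate subspace of dimension $j>s+4$. In this subspace, in the sense of distributions,
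\[
\Delta^2(U^{\meq}+V)=(s+2)(j-s-2)(j-s-4)\,|\cdot|^{-s-4}*\meq>0 .
\]
By \eqref{eq:frostman}, the ellipsoid is not solid. By the sign symmetries, it is $A\Sp^{j-1}$ with $A$ diagonal and positive.

There are finitely many coordinate subspaces. It therefore suffices to work in $\R^j$ with $j>s+4$, and to show that the following set is Lebesgue null: the set of $(\gamma_1,\ldots,\gamma_j)$ for which the support is $A\Sp^{j-1}$ for some positive diagonal $A$.

In the rest of this proof $\Delta$ is the Laplacian of $\Sp^{j-1}$, $H^r$ is the Sobolev space of order $r$ on $\Sp^{j-1}$, and $\equiv$ means equality up to an additive constant. The numbers $q$ and $h$ are those of \eqref{eq:qh}, and
\[
\tau:=\frac{j-1-s}{2},\qquad\alpha:=(s+2)(j-s-4)=4(p+1)(q-1)>0 .
\]

\subsubsection{Analytic dependence on the ellipsoid}
For a symmetric positive definite matrix $C$, define
\[
S_C\varphi(\xi):=\int f\bigl((\xi-\eta)\cdot C(\xi-\eta)\bigr)\varphi(\eta)\,\sigma_j(\dd\eta),
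\qquad N_C:=\frac{\dd}{\dd\varepsilon}\Big|_{\varepsilon=0}S_{C+\varepsilon I}.
\]

\begin{lemma}[Signed equilibrium]\label{le:analytic}
The map $C\mapsto S_C$ is real analytic with values in the bounded operators from $H^{-\tau}$ to $H^\tau$. For every polynomial $v$ of degree at most $2$, there is a unique $\varphi=\varphi(C,v)\in H^{-\tau}$ with mean $1$ such that $S_C\varphi\equiv-v$. It is a smooth function, and as an element of $H^{-\tau}$ it is real analytic in $(C,v)$.
\end{lemma}

\begin{proof}
For smooth $\varphi$ with mean zero, \eqref{eq:fourier} and a linear change of variables give
\[
\langle S_C\varphi,\varphi\rangle=c_{s,j}\int_{\R^j}M_C(z)\,|\widehat{\varphi\sigma_j}(z)|^2|z|^{s-j}\dd z,
\qquad M_C(z):=\frac{1}{\sqrt{\det C}}\Bigl(\frac{z\cdot C^{-1}z}{|z|^2}\Bigr)^{\frac{s-j}{2}}.
\]
The function $M_C$ lies between two positive constants, and $C\mapsto M_C$ is analytic with values in $L^\infty$. The eigenvalues \eqref{eq:lambda} of $S_I$ are positive and of order $\ell^{-2\tau}$. Hence, on the elements of $H^{-\tau}$ with mean zero, the form $\langle S_C\cdot,\cdot\rangle$ is bounded, coercive, and analytic in $C$.

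It remains to treat constants. The function $\theta\mapsto f(\theta\cdot C\theta)$ is analytic in $C$ with values in $H^\tau$. The average $\E_\xi$ in \eqref{eq:S1} acts on each space of spherical harmonics by a scalar in $[-1,1]$. So $C\mapsto S_C1$ is analytic with values in $H^\tau$. This proves the first claim. The Lax\,--\,Milgram theorem and the analyticity of operator inversion give the existence, uniqueness, and analyticity of $\varphi(C,v)$.

For a rotation $O$, uniqueness gives $\varphi(C,v)\circ O=\varphi(O^{\mathsf T}CO,v\circ O)$. Thus $O\mapsto\varphi(C,v)\circ O$ is smooth with values in $H^{-\tau}$. Since $\Delta$ is a sum of squares of infinitesimal rotations, $\Delta^n\varphi(C,v)\in H^{-\tau}$ for all $n$. So $\varphi(C,v)$ is smooth.
\end{proof}

\subsubsection{The support determines the density and the field}
Put
\[
\rho_C:=\alpha(\alpha-\Delta)^{-1}\varphi(C,0).
\]

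\begin{lemma}[Commutation]\label{le:commute}
Suppose that the support of $\meq$ is $A\Sp^{j-1}$, with $A$ diagonal and positive, and let $C=A^2$. Then, for $\xi\in\Sp^{j-1}$,
\begin{equation}\label{eq:two}
S_C\rho_C(\xi)\equiv-V(A\xi)\qquad\text{and}\qquad N_C\rho_C(\xi)=-\sum_{i=1}^j\gamma_i\xi_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v(\xi):=V(A\xi)$ and $\rho:=\varphi(C,v)$. The difference between $\meq$ and the image of $\rho\sigma_j$ under $A$ has mass zero and finite energy, and its potential is constant on $A\Sp^{j-1}$. Its energy is thus zero, and it vanishes by \eqref{eq:fourier}. Since $\rho$ is bounded and $s+1<j-1$, the potential $U^{\meq}$ is $\mathcal C^1$. So $\nabla(U^{\meq}+V)=0$ on the support. With $x=A\xi$, $y=A\eta$, and $D=|x-y|^2$, this reads
\begin{equation}\label{eq:force}
\int D^{-p-1}(x-y)\,\rho(\eta)\,\sigma_j(\dd\eta)=\nabla V(x).
\end{equation}
Take the scalar product with $A^{-1}\xi$ and use $(\xi-\eta)\cdot\xi=\frac12|\xi-\eta|^2$. This gives $N_C\rho=-\sum\gamma_i\xi_i^2$. It remains to prove that $\rho=\rho_C$.

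For the spherical gradient and Laplacian we have
\[
|\nabla_\xi D|^2=4|C(\xi-\eta)|^2-4\bigl(x\cdot(x-y)\bigr)^2,\qquad
\Delta_\xi D=2\operatorname{tr}C-2j|x|^2+2(j-1)\,x\cdot y ,
\]
and symmetrically in $\eta$. Since $(x\cdot(x-y))^2-(y\cdot(x-y))^2=D(|x|^2-|y|^2)$, it follows that
\begin{align*}
(\Delta_\xi-\Delta_\eta)f(D)&=-\bigl(4Df''(D)+2jf'(D)\bigr)(|x|^2-|y|^2)\\
&=(j-s-2)\,D^{-p-1}\bigl(2x\cdot(x-y)-D\bigr).
\end{align*}
The derivatives of $f(D)$ of order at most two are $O(|\xi-\eta|^{-s-2})$, and $s+2<j-1$. We may therefore differentiate under the integral sign and integrate by parts. We have $x\cdot\nabla V(x)=2v$, and $\int D^{-p}\rho\,\dd\sigma_j\equiv-sv$, also when $s=0$. With \eqref{eq:force} we get
\[
\Delta S_C\rho-S_C\Delta\rho\equiv(j-s-2)(s+4)\,v=(\alpha+2j)\,v .
\]
Now $S_C\rho\equiv-v$ and $\Delta v\equiv-2jv$. Hence $S_C\Delta\rho\equiv-\alpha v$, and so $S_C(\alpha\rho-\Delta\rho)\equiv0$. The mean of $\alpha\rho-\Delta\rho$ is $\alpha$. By Lemma~\ref{le:analytic}, $\alpha\rho-\Delta\rho=\alpha\varphi(C,0)$.
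\end{proof}

\subsubsection{An obstruction of degree four}
Let $\mathcal Z$ be the set of positive diagonal matrices $C$ for which both $S_C\rho_C$ and $N_C\rho_C$ are orthogonal to the spherical harmonics of degree $4$.

\begin{lemma}[Obstruction]\label{le:obstruction}
The set $\mathcal Z$ is Lebesgue null in $(0,\infty)^j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:analytic}, $\mathcal Z$ is the zero set of a real analytic map. Suppose that it is not null. Then it contains all positive diagonal matrices. By rotation, the two orthogonality relations hold for all symmetric positive definite $C$.

Take $C=I+\varepsilon B$ with $B$ symmetric and traceless. Then $b(\xi):=\xi\cdot B\xi$ is a harmonic of degree~$2$. Write $\varphi(C,0)=1+\varepsilon\varphi_1+O(\varepsilon^2)$ in $H^{-\tau}$, where $\varphi_1$ has mean zero. By \eqref{eq:S1}, \eqref{eq:FH}, and \eqref{eq:moments}, the first order term of $S_C\varphi(C,0)\equiv0$ is $S_I\varphi_1\equiv\frac{q}{2h}W_{s,j}\,b$. By \eqref{eq:lambda}, $\varphi_1=\frac{q(h+1)}{p+1}b$. Since $\Delta b=-2jb$ and $\alpha+2j=4q(p+2)$, we obtain
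\[
\rho_C=1+\varepsilon\chi b+O(\varepsilon^2),\qquad\chi:=\frac{(q-1)(h+1)}{p+2}.
\]

Let $r=|\xi-\eta|$ and $\theta=(\xi-\eta)/r$. The operator $sS_C$ has kernel $r^{-s}(1+\varepsilon b(\theta))^{-p}$. If $s=0$, we replace $sS_C$ by the operator with kernel $1$, so that this remains true. The operator $2N_C$ has kernel $-r^{-s}(1+\varepsilon b(\theta))^{-p-1}$. Their sum is analytic in $\varepsilon$ and has kernel
\[
\varepsilon\,r^{-s}\,b(\theta)\,(1+\varepsilon b(\theta))^{-p-1}.
\]
Applied to $\rho_C$, it gives a function with no component of degree $4$. The same then holds for the coefficient of $\varepsilon^2$ in this function, which is
\[
\Lambda_B(\xi):=\int r^{-s}\,b(\theta)\bigl(\chi\,b(\eta)-(p+1)\,b(\theta)\bigr)\sigma_j(\dd\eta).
\]

Since $\Lambda_B$ is a quadratic polynomial in $B$, this property extends to complex symmetric traceless $B$. Choose $B=nn^{\mathsf T}$ with $n=e_1+\mathrm ie_2$. Then $b(x)=(n\cdot x)^2$, and $(n\cdot x)^\ell$ is harmonic for all $\ell$. We use \eqref{eq:chord}, in which $\eta=\xi-2t\theta$, so that
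\[
b(\theta)b(\eta)=(n\cdot\xi)^2(n\cdot\theta)^2-4t(n\cdot\xi)(n\cdot\theta)^3+4t^2(n\cdot\theta)^4 .
\]
The Funk\,--\,Hecke formula \eqref{eq:FH} gives
\[
\Lambda_B(\xi)=W_{s,j}\Bigl(\chi\,\E_\xi\bigl[P_2-4tP_3+4t^2P_4\bigr]-(p+1)\,\E_\xi[P_4]\Bigr)(n\cdot\xi)^4 .
\]
By \eqref{eq:moments} and $h=p+2q+1$, the first expectation equals
\[
\frac{q\bigl((h+1)(h+2)-2(2q+1)(h+2)+(2q+1)(2q+2)\bigr)}{h(h+1)(h+2)}=\frac{q(p+1)(p+2)}{h(h+1)(h+2)} .
\]
Therefore
\[
\Lambda_B(\xi)=-W_{s,j}\,\frac{(p+1)\,q\,(q-1)}{h(h+1)(h+2)}\,(n\cdot\xi)^4 .
\]
As $q>1$, this is a nonzero harmonic of degree $4$, a contradiction.
\end{proof}

\subsubsection{Completion of the proof}
Let $G(C)\in\R^j$ be the vector of coefficients of the $L^2$ projection of $-N_C\rho_C$ onto the span of $\xi_1^2,\ldots,\xi_j^2$. The map $G$ is analytic on the positive diagonal matrices, so it sends null sets to null sets. If the support of $\meq$ is $A\Sp^{j-1}$, then \eqref{eq:two} shows that $A^2\in\mathcal Z$ and $(\gamma_1,\ldots,\gamma_j)=G(A^2)$. Thus $(\gamma_1,\ldots,\gamma_j)$ belongs to the null set $G(\mathcal Z)$.\qed

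\subsection{Proof of Theorem \ref{th:torus}}\label{se:torus}

By scaling, let $\gamma_1=\frac12W_{s,m}$. For $w=(X,Y)\in[0,\infty)^2$, let $\pi_w$ be the product of the uniform measures on the centered spheres of radii $\sqrt X$ in $\R^m$ and $\sqrt Y$ in $\R^{d-m}$. Put
\[
H(w,w'):=\iint K_s(x-y)\,\pi_w(\dd x)\,\pi_{w'}(\dd y),\qquad v_\kappa(w):=\frac{\gamma_1}{2}(X+\kappa Y).
\]
At $x=(x',x'')$, the value of $U^{\pi_{w'}}+V$ is $H(w,w')+v_\kappa(w)$ with $w=(|x'|^2,|x''|^2)$.

\begin{lemma}[Local convexity]\label{le:local}
Let $\mathcal R=[1-\varepsilon,1+\varepsilon]\times[0,\varepsilon]$ with $\varepsilon>0$ small enough. Then $H$ is $\mathcal C^1$ on $\mathcal R\times\mathcal R$, and $H(\cdot,w')$ is convex on $\mathcal R$ for every $w'\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $w'=(a,b)$ and $L(X,z):=H((X,z^2),w')$. This function is even in $z$. By scaling,
\[
L(X,z)=a^{-p}\int U^{\sigma_m}\Bigl(\frac{\sqrt X\,e_1+z\,e_{m+1}-y''}{\sqrt a}\Bigr)\,\pi_{(0,b)}(\dd y''),
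\]
with the additional term $-\frac12\log a$ if $s=0$. The potential $U^{\sigma_m}$ is smooth off $\Sp^{m-1}$, and it is $\mathcal C^3$ on $\R^d$ because $s+3<m-1$. With $z=\sqrt Y$, evenness gives
\begin{gather*}
H_X=L_X,\qquad H_Y=\frac12\int_0^1L_{zz}(X,rz)\,\dd r,\qquad
H_{XX}=L_{XX},\qquad H_{XY}=\frac12\int_0^1L_{Xzz}(X,rz)\,\dd r,\\
H_{YY}=\frac18\int_0^1(1-r^2)\,L_{zzzz}(X,rz)\,\dd r\qquad\text{if }X\neq a .
\end{gather*}
So $H_X$ and $H_Y$ are jointly continuous in $(w,w')$. Since $H$ is symmetric, it is $\mathcal C^1$.

Now let $w,w'\to(1,0)$ with $X\neq a$. Then $H_{XX}$ and $H_{XY}$ have finite limits $h_{11}$ and $h_{12}$. For $w'=(1,0)$, the function $H(\cdot,w')$ is the function $F$ of Lemma~\ref{le:convex}. Its Hessian is uniformly positive definite near $(1,0)$, so $h_{11}>0$.

If $m>s+5$, then $U^{\sigma_m}$ is $\mathcal C^4$. The whole Hessian of $H(\cdot,w')$ then has a limit, which is positive definite for the same reason. If $m\leq s+5$, then $H_{YY}\to+\infty$ by Lemma~\ref{le:fourth}. In both cases, for small $\varepsilon$, the Hessian is positive definite for all $w,w'\in\mathcal R$ with $X\neq a$. Since $H(\cdot,w')$ is $\mathcal C^1$, it is convex on $\mathcal R$.
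\end{proof}

Fix such a rectangle $\mathcal R$. Let $w_\kappa$ minimize $\mathrm I(\pi_w)=H(w,w)+2v_\kappa(w)$ over $w\in\mathcal R$, and put $u_\kappa:=H(\cdot,w_\kappa)+v_\kappa$. By the symmetry of $H$, the first order condition reads $\nabla u_\kappa(w_\kappa)\cdot(w-w_\kappa)\geq0$ for $w\in\mathcal R$. By Lemma~\ref{le:local},
\begin{equation}\label{eq:onR}
u_\kappa\geq u_\kappa(w_\kappa)\qquad\text{on }\mathcal R .
\end{equation}

For $\kappa=\kappa_m$ the equilibrium measure is $\sigma_m=\pi_{(1,0)}$, so $(1,0)$ is the only minimizer. By continuity and compactness, $w_\kappa\to(1,0)$ as $\kappa\to\kappa_m$. Then $u_\kappa\to u_{\kappa_m}=F+v_{\kappa_m}$ locally uniformly on $[0,\infty)^2$. Also, $u_\kappa(w)\to\infty$ as $|w|\to\infty$, uniformly in $\kappa\geq1$, since $s>-2$.

The strictly convex function $u_{\kappa_m}$ attains its minimum only at $(1,0)$, and $\mathcal R$ is a neighborhood of this point in $[0,\infty)^2$. It follows that \eqref{eq:onR} also holds outside $\mathcal R$ when $\kappa$ is close to $\kappa_m$. By \eqref{eq:frostman}, $\meq=\pi_{w_\kappa}$. The first radius is close to $1$. If $\kappa<\kappa_m$, the second radius is nonzero by Lemma~\ref{le:sphere}.\qed

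\subsection{Proof of Corollaries \ref{co:critical} and \ref{co:arcsine}}\label{se:cor}

If $s\geq d-4$, then $k\leq s+4$, and Theorem~\ref{th:main}(ii) applies to every field. If $s<d-4$, all fields close to an isotropic one have $k=d>s+4$. By Theorem~\ref{th:generic}, almost none of them has an ellipsoid as support.

If $s\geq d-3$, no $j<d$ satisfies \eqref{eq:k}. So $k=d<s+4$, and the support is a solid $d$-dimensional ellipsoid. If $s<d-3$, then \eqref{eq:k} holds for $j=d-1$ when $\gamma_d$ is large, and the support lies in $\R^{d-1}$. This proves Corollary~\ref{co:critical}.

Corollary~\ref{co:arcsine} is Theorem~\ref{th:main}(ii) and Lemma~\ref{le:dirichlet} with $j=k=d=s+3$.\qed

\appendix

\section{Useful tools}\label{ap:tools}

\subsection{Frostman conditions and regularity}
For the existence, uniqueness, and compact support of $\meq$, and for the following characterization, see \cite[Ch.~4]{BHS} and \cite{La}. A compactly supported probability measure $\mu$ equals $\meq$ if and only if, for some finite constant $c$,
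\begin{equation}\label{eq:frostman}
U^\mu+V\geq c\ \text{ on }\R^d,\qquad U^\mu+V=c\ \text{ on the support of }\mu .
\end{equation}
The inequality is usually stated quasi-everywhere. It holds everywhere because $V$ is continuous and $U^\mu(x)$ is the limit of the averages of $U^\mu$ over small balls centered at $x$.

Suppose that $\mu$ has compact support and gives mass $O(r^\delta)$ to balls of radius $r$, uniformly in the center. If $n\geq0$ is an integer and $s+n<\delta$, then $U^\mu$ is $\mathcal C^n$, with derivatives obtained under the integral sign. Indeed, the derivatives of $K_s(x-\cdot)$ of order at most $n$ are uniformly $\mu$-integrable, locally uniformly in $x$.

\subsection{Gaussian representation}
For $y,z\neq0$,
\begin{equation}\label{eq:gauss}
K_s(y)-K_s(z)=\frac{1}{2\Gamma(p+1)}\int_0^\infty\bigl(\mathrm e^{-|y|^2/t}-\mathrm e^{-|z|^2/t}\bigr)t^{-p-1}\dd t ,
\end{equation}
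as one sees by differentiating in $|z|^2$. The integrand has constant sign. This gives the classical formula
\begin{equation}\label{eq:fourier}
\iint K_s(x-y)\,\nu(\dd x)\nu(\dd y)=c_{s,j}\int_{\R^j}|\widehat\nu(z)|^2|z|^{s-j}\dd z,\qquad c_{s,j}>0 .
\end{equation}
Here $-2<s<j$, and $\nu$ is a compactly supported signed measure on $\R^j$ with mass zero such that $|\nu|$ has finite energy.

\subsection{Funk\,--\,Hecke formula and chords}
Let $j>s+4$, and put
\begin{equation}\label{eq:qh}
q:=\frac{j-s-2}{2}>1,\qquad h:=q+\frac j2=p+2q+1 .
\end{equation}
We write $(a)_n=a(a+1)\cdots(a+n-1)$. Let $P_\ell$ be the Gegenbauer polynomial of index $\frac{j-2}{2}$, normalized by $P_\ell(1)=1$. If $Y$ is a spherical harmonic of degree $\ell$, the Funk\,--\,Hecke formula \cite{Mu} states that
\begin{equation}\label{eq:FH}
\int g(\xi\cdot\theta)Y(\theta)\,\sigma_j(\dd\theta)=Y(\xi)\int g(\xi\cdot\theta)P_\ell(\xi\cdot\theta)\,\sigma_j(\dd\theta).
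\end{equation}
Together with Rodrigues' formula, it gives the classical eigenvalues of the Riesz kernel:
\begin{equation}\label{eq:lambda}
\int K_s(\xi-\eta)Y(\eta)\,\sigma_j(\dd\eta)=\frac{W_{s,j}}{2}\frac{(p+1)_{\ell-1}}{(h)_\ell}\,Y(\xi),\qquad\ell\geq1 .
\end{equation}

For $\xi\in\Sp^{j-1}$, let $\E_\xi$ be the average over $\theta\in\Sp^{j-1}$ with weight proportional to $|t|^{2q}$, where $t:=\xi\cdot\theta$. If $\theta$ makes an angle $\psi\leq\frac\pi2$ with $\xi$, then $\eta=\xi-2t\theta$ makes an angle $\pi-2\psi$ with $\xi$, and $|\xi-\eta|=2|t|$. Since $\sin^{j-2}(2\psi)=(2t)^{j-2}\sin^{j-2}\psi$, we get
\begin{equation}\label{eq:chord}
\int|\xi-\eta|^{-s}g(\eta)\,\sigma_j(\dd\eta)=W_{s,j}\,\E_\xi\bigl[g(\xi-2t\theta)\bigr].
\end{equation}
As $f(r^2u)=f(r^2)+r^{-s}(f(u)-f(1))$, it follows that, for $C$ symmetric positive definite,
\begin{equation}\label{eq:S1}
\int f\bigl((\xi-\eta)\cdot C(\xi-\eta)\bigr)\sigma_j(\dd\eta)=W_{s,j}\,\E_\xi\bigl[f(\theta\cdot C\theta)\bigr]+\text{constant}.
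\end{equation}
Finally, $\E_\xi[t^{2n}]=(q+\frac12)_n/(h)_n$, and
\[
P_2=\frac{jt^2-1}{j-1},\qquad P_3=\frac{(j+2)t^3-3t}{j-1},\qquad P_4=\frac{(j+2)(j+4)t^4-6(j+2)t^2+3}{j^2-1}.
\]
Substituting $j=2(h-q)$ gives
\begin{equation}\label{eq:moments}
\begin{aligned}
\E_\xi[P_2]&=\frac qh,&\E_\xi[tP_3]&=\frac{q(q+\frac12)}{(h)_2},\\
\E_\xi[P_4]&=\frac{q(q-1)}{(h)_2},\qquad&\E_\xi[t^2P_4]&=\frac{q(q+\frac12)(q+1)}{(h)_3}.
\end{aligned}
\end{equation}

\section{Key formulas for the potentials}\label{ap:key}

For $j=d=s+2$, the first lemma is Dirichlet's formula for the Newtonian potential of a homogeneous ellipsoid. See \cite{Fe} for its classical variants.

\begin{lemma}[Potential of an ellipsoid]\label{le:dirichlet}
Let $1\leq j\leq d$ with $s<j\leq s+4$, let $A=\operatorname{diag}(a_1,\ldots,a_j)$ with $a_i>0$, and let $\mu$ be the image of $\beta_j$ under $A$. Put $b=(a_1^2,\ldots,a_j^2,0,\ldots,0)$ and $Q_x(t)=\sum_{i\leq d}x_i^2/(b_i+t)$. With $\omega_b$ as in \eqref{eq:omega}, for all $x\in\R^d$,
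\[
U^\mu(0)-U^\mu(x)=\frac{p+1}{2}\int_0^\infty\min\bigl(1,Q_x(t)\bigr)\,\omega_b(t)\,\dd t .
\]
\end{lemma}

\begin{proof}
Denote the two sides by $D_1(x)$ and $D_2(x)$. The measure $\mu$ gives mass $O(r^\delta)$ to balls of radius $r$, with $\delta=\min(j,\frac{j+s+2}{2})>s$. So $D_1$ is continuous. The function $D_2$ is continuous because $\min(1,t^{-1})\omega_b(t)$ is integrable.

Let $\xi$ have law $\beta_j$, and let $T$ be an independent gamma variable of parameter $p+2$. Then $|\xi|^2$ has law $\mathrm{Beta}(\frac j2,p+2-\frac j2)$, or equals $1$ if $j=s+4$. So $T|\xi|^2$ is a gamma variable of parameter $\frac j2$, and $\sqrt T\xi$ has density $\pi^{-j/2}\mathrm e^{-|y|^2}$. The Gaussian vector $Y=\sqrt TA\xi$ satisfies
\[
t^{-p-1}\,\E\,\mathrm e^{-|x-Y|^2/t}=\omega_b(t)\,\mathrm e^{-Q_x(t)} .
\]
The variable $K_s(Y)-K_s(x-Y)$ is integrable since $s<j$. We compute its mean in two ways: by conditioning on $T$, and by \eqref{eq:gauss} and Fubini's theorem. This gives
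\[
\int_0^\infty u\,\mathrm e^{-u}D_1\Bigl(\frac{x}{\sqrt u}\Bigr)\dd u=\frac{p+1}{2}\int_0^\infty\bigl(1-\mathrm e^{-Q_x(t)}\bigr)\omega_b(t)\,\dd t ,
\]
with absolutely convergent integrals. The function $D_2$ satisfies the same identity, because $\int_0^\infty\mathrm e^{-u}\min(u,Q)\,\dd u=1-\mathrm e^{-Q}$. Replacing $x$ by $\sqrt\lambda\,x$ and $u$ by $\lambda u$, we obtain
\[
\int_0^\infty\mathrm e^{-\lambda u}\,u\,(D_1-D_2)\Bigl(\frac{x}{\sqrt u}\Bigr)\dd u=0\qquad\text{for all }\lambda>0 .
\]
The injectivity of the Laplace transform and continuity give $D_1(x)=D_2(x)$.
\end{proof}

The next identity is classical. The density in it has the form of the Poisson kernel of Caffarelli and Silvestre \cite{CaSi}, here with an order $k-s$ larger than $2$.

\begin{lemma}[Poisson formula]\label{le:poisson}
Let $s+2<k<d$, and let $\zeta\in\R^k$ have density proportional to $(1+|y|^2)^{p-k}$. Then $\E\zeta=0$ and $\E\zeta_i^2=1/(k-s-2)$. For every compactly supported probability measure $\mu$ on $\R^k$,
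\[
U^\mu(x,z)=\E\,U^\mu(x+|z|\zeta,0),\qquad(x,z)\in\R^k\times\R^{d-k}.
\]
\end{lemma}

\begin{proof}
The moments are beta integrals. By Fubini's theorem, translation, and scaling, it suffices to show that $\E K_s(x-\zeta)=f(1+|x|^2)$ for $x\in\R^k$.

Under stereographic projection, the uniform measure on $\Sp^k$ is proportional to $(1+|y|^2)^{-k}\dd y$. Its potential takes the same value at the image of $x$ and at the north pole. Thus
\[
\int f\Bigl(\frac{4|x-y|^2}{(1+|x|^2)(1+|y|^2)}\Bigr)\frac{\dd y}{(1+|y|^2)^k}
=\int f\Bigl(\frac{4}{1+|y|^2}\Bigr)\frac{\dd y}{(1+|y|^2)^k}.
\]
This is the required identity, both for $s\neq0$ and for $s=0$.
\end{proof}

Convexity in the variable $|x|^2$ is used in \cite{FM,CMSVW} for radial problems. We need it jointly in two squared variables.

\begin{lemma}[Potential of a sphere]\label{le:convex}
Let $s+4<m\leq d$. Then $U^{\sigma_m}(x',x'')=F(|x'|^2,|x''|^2)$, where $F$ is $\mathcal C^1$ and strictly convex on $[0,\infty)^2$, and smooth except at $(1,0)$. In a punctured neighborhood of $(1,0)$, the Hessian of $F$ is bounded below by a positive definite matrix. Moreover
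\[
\nabla F(1,0)=-\bigl(\tfrac14W_{s,m},\ \tfrac12W_{s+2,m}\bigr)=-\tfrac14W_{s,m}\,(1,\kappa_m).
\]
\end{lemma}

\begin{proof}
For real $N>2$, let $\E_N$ be the average over $t\in(-1,1)$ with weight proportional to $(1-t^2)^{\frac{N-3}{2}}$. Then
\[
F(X,Y)=\E_mf\bigl(1+X+Y-2\sqrt X\,t\bigr).
\]
This function is even in $\sqrt X$, and it is smooth except at $(1,0)$. Since $s+2<m-1$, it is $\mathcal C^1$ there too. Differentiation under the average gives the stated gradient.

Let $N=s+4$, and put $\Phi(u,w):=\E_Nf(u-2\sqrt w\,t)$ for $w\geq0$ and $u>2\sqrt w$. Let $y$ be the larger root of $y^2-uy+w=0$. Then $u-2\sqrt w\,t=y(1-2rt+r^2)$ with $r=\sqrt w/y<1$. We use two identities. The generating function and the orthogonality of the Gegenbauer polynomials give $\E_{N'}(1-2rt+r^2)^{1-N'/2}=1$ for every $N'>2$. Integration by parts gives $\E_N[tg(t)]=\frac1N\E_{N+2}[g'(t)]$. Hence
\[
\Phi_u=\E_Nf'=-\frac12y^{-p-1},\qquad\Phi_w=\frac2N\,\E_{N+2}f''=\frac{p+1}{2(p+2)}y^{-p-2}.
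\]
Since $\sqrt{u^2-4w}\,\dd y=y\,\dd u-\dd w$, the Hessian of $\Phi$ is the quadratic form
\[
\frac{(p+1)\,y^{-p-1}}{2\sqrt{u^2-4w}}\Bigl(\dd u-\frac{\dd w}{y}\Bigr)^2 .
\]

Let $Z$ be an independent variable with law $\mathrm{Beta}(\frac N2,\frac{m-N}{2})$. By the product rule for beta variables, $t$ under $\E_m$ has the law of $\sqrt Z\,t$ with $t$ under $\E_N$. So $F(X,Y)=\E\,\Phi(1+X+Y,ZX)$. For $(X,Y)\neq(1,0)$, the Hessian of $F$ is therefore
\[
\E\Bigl[\frac{(p+1)\,y^{-p-1}}{2\sqrt{u^2-4ZX}}\Bigl(\dd X+\dd Y-\frac Zy\,\dd X\Bigr)^2\Bigr],\qquad u=1+X+Y,\quad y=y(u,ZX).
\]
The ratio $Z/y$ is strictly increasing in $Z$. Hence the contribution of the event $\{Z\leq\frac12\}$ is positive definite. This contribution is continuous and positive definite on all of $[0,\infty)^2$, including $(1,0)$. The remaining claims follow.
\end{proof}

\begin{lemma}[Fourth transverse derivative]\label{le:fourth}
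Let $m<d$ and $s+4<m\leq s+5$. Then $\partial_{m+1}^4U^{\sigma_m}(x)\to+\infty$ as $x\to e_1$ with $x\notin\Sp^{m-1}$.
\end{lemma}

\begin{proof}
Let $z=x_{m+1}$, let $\delta$ be the distance from $x$ to $\Sp^{m-1}$, and put $J_u:=\int|x-y|^{-u}\sigma_m(\dd y)$. Differentiation gives
\[
\partial_{m+1}^4U^{\sigma_m}=(s+2)\bigl(3J_{s+4}-6(s+4)z^2J_{s+6}+(s+4)(s+6)z^4J_{s+8}\bigr).
\]
We have $|x-y|^2=\delta^2+|x'|\,|y-x'/|x'||^2$. Rescale the sphere by $1/\delta$ around $x'/|x'|$. For $u>m-1$, dominated convergence gives
\[
\delta^{u-m+1}J_u\longrightarrow\frac{1}{|\Sp^{m-1}|}\int_{\R^{m-1}}\frac{\dd w}{(1+|w|^2)^{\frac u2}}
=\frac{\pi^{\frac{m-1}{2}}}{|\Sp^{m-1}|}\frac{\Gamma(\frac{u-m+1}{2})}{\Gamma(\frac u2)} .
\]
For $u=m-1$, Fatou's lemma gives $J_u\to\infty$. Put $\lambda=s+5-m\in[0,1)$ and $r=z^2/\delta^2\in[0,1]$. In both cases $\lambda>0$ and $\lambda=0$, we have $J_{s+4}\to\infty$ and
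\[
\partial_{m+1}^4U^{\sigma_m}=(s+2)\,J_{s+4}\,\bigl(3-6\lambda r+\lambda(\lambda+2)r^2+o(1)\bigr).
\]
The polynomial is nonincreasing in $r\in[0,1]$. It is thus at least $(1-\lambda)(3-\lambda)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
O.~Aharony and S.~A. Hartnoll.
\newblock A phase transition in commuting Gaussian multi-matrix models.
\newblock arXiv:0706.2861, 2007.

\bibitem{BHS}
S.~V. Borodachov, D.~P. Hardin, and E.~B. Saff.
\newblock \emph{Discrete energy on rectifiable sets}.
\newblock Springer, 2019.

\bibitem{CaSi}
L.~Caffarelli and L.~Silvestre.
\newblock An extension problem related to the fractional Laplacian.
\newblock \emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{CV}
L.~Caffarelli and J.~L. Vázquez.
\newblock Asymptotic behaviour of a porous medium equation with fractional diffusion.
\newblock \emph{Discrete Contin. Dyn. Syst.}, 29:1393--1404, 2011.

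\bibitem{CS}
J.~A. Carrillo and R.~Shu.
\newblock From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials.
\newblock \emph{Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem{CS3}
J.~A. Carrillo and R.~Shu.
\newblock Minimizers of 3D anisotropic interaction energies.
\newblock arXiv:2206.14054, 2022.

\bibitem{CMSVW}
D.~Chafaï, R.~W. Matzke, E.~B. Saff, M.~Q.~H. Vu, and R.~S. Womersley.
\newblock Riesz energy with a radial external field: when is the equilibrium support a sphere?
\newblock arXiv:2405.00120, 2024.

\bibitem{CSW1}
D.~Chafaï, E.~B. Saff, and R.~S. Womersley.
\newblock On the solution of a Riesz equilibrium problem and integral identities for special functions.
\newblock \emph{J. Math. Anal. Appl.}, 515:126367, 2022.

\bibitem{CSW2}
D.~Chafaï, E.~B. Saff, and R.~S. Womersley.
\newblock Threshold condensation to singular support for a Riesz equilibrium problem.
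\newblock arXiv:2206.04956, 2022.

\bibitem{Fe}
N.~M. Ferrers.
\newblock On the potentials of ellipsoids, ellipsoidal shells, elliptic laminae, and elliptic rings, of variable densities.
\newblock \emph{Quart. J. Pure Appl. Math.}, 14:1--22, 1877.

\bibitem{Fr}
R.~L. Frank.
\newblock Minimizers for a one-dimensional interaction energy.
\newblock \emph{Nonlinear Anal.}, 216, 2022.

\bibitem{FMMRSV}
R.~L. Frank, J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera.
\newblock Explicit minimisers for anisotropic Riesz energies.
\newblock arXiv:2504.11644, 2025.

\bibitem{FM}
R.~L. Frank and R.~W. Matzke.
\newblock Minimizers for an aggregation model with attractive-repulsive interaction.
\newblock \emph{Arch. Ration. Mech. Anal.}, 249, 2025.

\bibitem{HGBS}
J.~Hertrich, M.~Gräf, R.~Beinert, and G.~Steidl.
\newblock Wasserstein steepest descent flows of discrepancies with Riesz kernels.
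\newblock \emph{J. Math. Anal. Appl.}, 531, 2024.

\bibitem{La}
N.~S. Landkof.
\newblock \emph{Foundations of modern potential theory}.
\newblock Springer, 1972.

\bibitem{MMRSV}
J.~Mateu, M.~G. Mora, L.~Rondi, L.~Scardia, and J.~Verdera.
\newblock Explicit minimisers for anisotropic Coulomb energies in 3D.
\newblock arXiv:2210.06797, 2022.

\bibitem{Mu}
C.~Müller.
\newblock \emph{Spherical harmonics}.
\newblock Lecture Notes in Mathematics 17, Springer, 1966.

\end{thebibliography}

\end{document}
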